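\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\TP}{{\mathcal T}^{+}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}[1]{{}^c{#1}}

\begin{document}

\title[Loss of integrability in Wiener's problem]{The loss of integrability in
Wiener's problem for positive definite periodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq1$ and $2k\leq p<2k+2$. By Wiener's theorem, a positive definite
function which is in $L^p$ near $0$ belongs to $L^{2k}(\TT)$. We prove that
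this conclusion cannot be improved when $p\leq 2k+1$, nor when $p<6$. For the
remaining exponents we give an explicit bound. All our counter-examples,
including those for $p<2$, have gaps tending to infinity. This answers one
question of Bonami and R\'ev\'esz, and a second one in the ranges above. We
also show that for odd $p\geq3$ the Hardy--Littlewood majorant constant in
degree $N$ has the exact order $N^{1/(2p^2)}$.

\medskip

\noindent{\bf R\'esum\'e.} Une fonction d\'efinie-positive qui est dans $L^p$
pr\`es de $0$, avec $2k\leq p<2k+2$, appartient \`a $L^{2k}(\TT)$. Nous
montrons que ce r\'esultat est optimal si $p\leq 2k+1$ ou si $p<6$, m\^eme pour
des s\'eries dont les lacunes tendent vers l'infini.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An integrable function on the torus $\TT$ is positive definite when none of its
Fourier coefficients is negative or non-real. The size of such a function near
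$0$ controls, to some extent, its size everywhere. Boundedness spreads from a
neighborhood of $0$ to the whole torus. By a theorem which goes back to Wiener,
so does membership in $L^p$ when $p$ is an even integer. Wainger \cite{Wa} and
Shapiro \cite{Sh} showed that this fails for the other exponents. A
quantitative question remains.

\begin{problem}\label{pb}
For $p\geq2$, let $\kappa(p)$ be the supremum of those $q$ such that every
positive definite function which is in $L^p$ near $0$ belongs to $L^q(\TT)$.
What is the value of $\kappa(p)$?
\end{problem}

If $2k<p<2k+2$, then $\kappa(p)\geq 2k$. The best result known to us in the
other direction is that of Bonami and R\'ev\'esz \cite[Section 3]{BR1}. They
proved that $\kappa(p)\leq q(p)$ for some unspecified $q(p)<p$, by a continuity
argument applied to an example of Mockenhaupt and Schlag \cite{MS} in the
Hardy--Littlewood majorant problem. Their functions are in $L^p$ outside any
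prescribed symmetric open set. They asked whether $q(p)=2k$ is possible, and
whether such examples may have large gaps in their Fourier series. The examples
with gaps in \cite{BR1}, where the exceptional set may be merely measurable,
are only shown to leave $L^p$ itself. Later work has dealt with the constants
in Wiener's inequality \cite{GT}, and with the majorant problem for a single
exponent, see e.g.\ \cite{GGPRY,Pan}. As far as we know, both questions have
remained open.

We prove in Theorem \ref{th:main} that
\begin{equation}\label{eq:sharp}
\kappa(p)=2k\qquad\text{if }\ 2k\leq p\leq 2k+1,
\quad\text{or if }\ 2k\leq p<2k+2\leq 6 .
\end{equation}
In these cases not even a factor like $\log\log|f|$ can be gained over
$|f|^{2k}$. For $k\geq3$ and $2k+1<p<2k+2$ we do not determine $\kappa(p)$. We
obtain there
\begin{equation}\label{eq:rest}
2k\leq\kappa(p)\leq\min\Big(\frac{2kp}{4k+2-p},\ q_k\Big),
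\end{equation}
where $q_k<2k+2$ depends only on $k$. In particular $\kappa$ jumps at each of
the points $4,6,8,\dots$. The question on gaps has a positive answer for every
$p$ which is not an even integer. For $p<2$ we can at the same time allow
measurable exceptional sets (Theorem \ref{th:small}).

The main new example comes from the Legendre symbol of a polynomial over a
finite field. It is extremal for the majorant problem at odd exponents, and
shows in particular that the upper bound $N^{1/18}$ of Green and Ruzsa
\cite{GR} for $p=3$ is attained (Corollary \ref{cor:HL}).

\section{$L^{2k}$ results and failure of majorization}\label{sec:majorants}

We write $\TT=\RR/\ZZ$, $\ZZ_Q=\ZZ/Q\ZZ$, $e(x)=e^{2\pi ix}$ and
$e_m(x)=e(mx)$. Every compact group carries its Haar probability measure. The
complement of $E\subset\TT$ is $\cc E$, and $E$ is symmetric if $E=-E$. Let
$\TP$ be the set of trigonometric polynomials on $\TT$ whose frequencies and
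coefficients are all non-negative. A polynomial has \emph{gaps at least $N$} if
any two of its frequencies differ by at least $N$. We start from the positive
result, for which see \cite{Sh}.

\begin{theorem}[Wiener, Shapiro]\label{th:wiener}
If $k\geq1$, $0<a<1/2$ and $f$ is positive definite, then
$\int_\TT|f|^{2k}\leq a^{-1}\int_{-a}^a|f|^{2k}$.
\end{theorem}

For trigonometric polynomials $g,G$ on a compact abelian group we write
$g\prec G$ if $|\widehat g|\leq\widehat G$. By Parseval's identity, as Hardy
and Littlewood observed, this implies $\|g\|_{2k}\leq\|G\|_{2k}$. We shall
measure the large values of a function $u$ by
$$T_q(u,h):=\big\|(|u|-h)_+\big\|_q .$$
Clearly $T_q(u,2h)\leq T_q(u+v,h)+T_q(v,h)$ for $q\geq1$, and
$T_q(v,h)^q\leq h^{q-p}\|v\|_p^p$ for $p>q$. Hence, on any measure space,
\begin{equation}\label{eq:stable}
T_q(u+v,h)\geq T_q(u,2h)-h^{1-p/q}\|v\|_p^{p/q}\qquad(1\leq q<p).
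\end{equation}

\begin{definition}\label{def:failing}
Let $2\leq q<p$. We call $(p,q)$ a \emph{failing pair} if there are an integer
$d$ and constants $C,c>0$ with the following property. For every $h>0$ there
exist a group $\ZZ_Q^d\times\TT^n$, and trigonometric polynomials $g\prec G$ on
it, such that $\|G\|_p\leq C$ and $T_q(g,h)\geq c$.
\end{definition}

For the last inequality it suffices to have
$\int_{\{|g|\geq2h\}}|g|^q\geq(2c)^q$. Our basic example is the following.

\begin{proposition}\label{prop:legendre}
Let $k\geq1$ and let $\ell>2k$ be a prime. There are a set $S$ of characters of
$\ZZ_\ell^{2k+1}$ and signs $\varepsilon_\gamma=\pm1$ such that
$$G:=\frac1\ell\sum_{\gamma\in S}\gamma\qquad\text{and}\qquad
g:=\frac1\ell\sum_{\gamma\in S}\varepsilon_\gamma\gamma$$
have the following properties: $G(0)=\ell-1$ and $|G|\leq2k$ at all other
points, while $|g|\geq\sqrt\ell/2$ on a set of measure at least $\ell^{-k}/3$.
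\end{proposition}

\begin{proof}
Identify the group with the polynomials $P$ of degree at most $2k$ over
$\ZZ_\ell$. Let $S$ consist of the characters
$$\gamma_{b,t}(P):=e\big(bP(t)/\ell\big),\qquad b,t\in\ZZ_\ell,\quad b\neq0 .$$
They are distinct, as one sees on the polynomials $1$ and $X$. Summing first
over $b$, we find that $G(P)+1$ is the number of roots of $P$ in $\ZZ_\ell$.
This gives the assertions on $G$.

Give $\gamma_{b,t}$ the sign $\chi(b)$, where $\chi$ is the Legendre symbol. We
have $\sum_b\chi(b)e(bu/\ell)=\tau\chi(u)$ for all $u$, where the Gauss sum
$\tau$ has modulus $\sqrt\ell$. Therefore
$$|g(P)|=\ell^{-1/2}\Big|\sum_t\chi(P(t))\Big| .$$
If $P$ is the square of a non-zero polynomial, the last sum is at least
$\ell-k\geq\ell/2$. There are $(\ell^{k+1}-1)/2\geq\ell^{k+1}/3$ such squares.
\end{proof}

\begin{theorem}\label{th:pairs}
Let $k\geq1$ and $2k<p<2k+2$. Then $(p,q)$ is a failing pair in each of the
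following cases:
\begin{itemize}
\item[(a)] $p\leq2k+1$ and $q=2k$;
\item[(b)] $k\leq2$ and $q=2k$;
\item[(c)] $p>2k+1$ and $q=2kp/(4k+2-p)$;
\item[(d)] $q=q_k<p$, for a certain $q_k\in(2k,2k+2)$ depending only on $k$.
\end{itemize}
\end{theorem}

For (b) and (d) we translate subgroups and add their indicator functions with
random phases, as Fefferman \cite{Fe} did with rectangles. We then take
products, following the idea of Katznelson used by Bachelis \cite{Ba}.

\begin{proof}
In (a) we may assume that $p=2k+1$. So (a) and (c) are both covered by the
range $2k+1\leq p<2k+2$, with $q=2kp/(4k+2-p)$. Take $G,g$ from Proposition
\ref{prop:legendre} and put $\lambda:=\ell^{(2k+1)/p-1}\leq1$. Then
$\|\lambda G\|_p^p\leq(2k)^p+1$. Moreover $|\lambda g|\geq\frac12\ell^{k/q}$ on
a set of measure at least $\ell^{-k}/3$, and the integral of $|\lambda g|^q$
over this set is at least $2^{-q}/3$. It remains to let $\ell\to\infty$.

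\medskip

We turn to (b) and (d), and put $r:=p/2<k+1$ and $s:=q/2$. Let $Z_m$ be the
number of fixed points of a random permutation of $m$ letters. Its law is the
only one on $\{0,\dots,m\}$ whose factorial moments of orders $1,\dots,m$ all
equal $1$. The values of a random monic polynomial of degree $m$ over
$\ZZ_\ell$ at $j\leq m$ distinct points are independent and uniform. So its
number of roots has $j$-th factorial moment
$\ell(\ell-1)\cdots(\ell-j+1)\ell^{-j}$, and tends in law to $Z_m$ as the prime
$\ell$ tends to infinity. Now let $P$ be uniform among the polynomials of
degree at most $k$ over $\ZZ_\ell$, and put
$$X_\ell:=\#\{t:P(t)=0\},\qquad Y_\ell:=\#\{t:P(t)=t^{k+1}\} .$$
It follows that $X_\ell\to Z_k$ and $Y_\ell\to Z_{k+1}$ in law. Also
$\EE X_\ell^{k+1}\leq k^{k+1}+1$, since $X_\ell\leq k$ unless $P=0$.

Fix integers $L,R$ and a number $\lambda>0$. Choose distinct primes
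$\ell_{ij}$, for $i\leq R$ and $j\leq L$, and put $Q_i:=\prod_j\ell_{ij}$ and
$Q:=\prod_iQ_i$. We view $P\in\ZZ_Q^{k+1}$ as a polynomial of degree at most
$k$. With independent variables $z_{i,t}$ on the unit circle, define
\begin{align*}
G&:=\sqrt\lambda\sum_{i=1}^R\ \sum_{t\bmod Q_i}z_{i,t}\,
\one\big[P(t)\equiv0\bmod Q_i\big],\\
g&:=\sqrt\lambda\sum_{i=1}^R\ \sum_{t\bmod Q_i}z_{i,t}\,
\one\big[P(t)\equiv t^{k+1}\bmod Q_i\big].
\end{align*}
Expanding in the distinct characters $z_{i,t}\,e(bP(t)/Q_i)$, $b\bmod Q_i$,
shows that $g\prec G$. For fixed $P$, by the Chinese remainder theorem, the
means of $|G|^2$ and $|g|^2$ in the variables $z_{i,t}$ are
$$A:=\lambda\sum_i\prod_jX_{\ell_{ij}},\qquad
B:=\lambda\sum_i\prod_jY_{\ell_{ij}},$$
and variables attached to different primes are independent. Khintchine's
inequality gives $\|G\|_p^p\leq C_p\,\EE A^r$. For fixed $P$ the mean of
$|g|^4$ is at most $2B^2$. So, by the Paley--Zygmund inequality,
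$|g|^2\geq B/2$ with probability at least $1/8$. Hence
$$\int_{\{|g|\geq h\}}|g|^q\geq2^{-s-3}\,\EE\big(B^s\one_{B>2h^2}\big).$$

Let all the primes tend to infinity. Then $A$ and $B$ tend in law to the
variables $\mathcal A$ and $\mathcal B$ obtained by replacing the $X$'s and the
$Y$'s by independent copies of $Z_k$ and $Z_{k+1}$. As $A$ stays bounded in
$L^{k+1}$, we have $\EE A^r\to\EE\mathcal A^r$. It is therefore enough to
choose $R$ and $\lambda$, in terms of $L$, so that
\begin{equation}\label{eq:goal}
\sup_L\EE\mathcal A^r<\infty,\qquad
\liminf_{L\to\infty}\EE\big(\mathcal B^s\one_{\mathcal B>H}\big)\geq1
\quad\text{for every }H>0 .
\end{equation}

For $k=s=1$ take $R=\lambda=1$. We have $Z_1=1$, while $Z_2$ is $0$ or $2$ with
equal probabilities. So $\mathcal A=1$, and $\mathcal B=2^L$ with probability
$2^{-L}$.

For $k=s=2$ take $R=2^L$ and $\lambda=2^{-L}$. Then $\mathcal A$ is binomial
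with mean $1$, so that $\EE\mathcal A^3\leq5$. The variable $Z_3$ takes the
values $0,1,3$ with probabilities $\frac13,\frac12,\frac16$. Thus
$\EE Z_3^2=2$ and $\EE Z_3^{3/2}=(1+\sqrt3)/2<\sqrt2$. If $V_1,\dots,V_R$ are
the terms of $\mathcal B$, we get
$$\EE\big(\mathcal B^2\one_{\mathcal B>H}\big)
\geq\sum_i\big(\EE V_i^2-H^{1/2}\,\EE V_i^{3/2}\big)
=1-H^{1/2}\Big(\frac{1+\sqrt3}{2\sqrt2}\Big)^L .$$
This proves (b).

For (d), the factorial moments of $Z_k$ and $Z_{k+1}$ agree up to order $k$,
and those of order $k+1$ are $0$ and $1$. Hence
$\EE Z_{k+1}^{k+1}=\EE Z_k^{k+1}+1$, and we can fix $s\in(k,k+1)$ with
$\|Z_{k+1}\|_s>\|Z_k\|_{k+1}$. Put $q_k:=2s$, $R:=1$ and
$\lambda:=\|Z_k\|_{k+1}^{-L}$. Then $\EE\mathcal A^r\leq1$ and
$\EE\mathcal B^s\to\infty$, which gives \eqref{eq:goal}.
\end{proof}

Before returning to Wiener's problem, we show that Proposition
\ref{prop:legendre} is extremal. As in \cite{GR}, let $B_p(N)$ be the least
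constant such that
$$\Big\|\sum_{m\in\Lambda}a_me_m\Big\|_p\leq
B_p(N)\Big\|\sum_{m\in\Lambda}e_m\Big\|_p
\qquad\text{for all }\Lambda\subset\{1,\dots,N\},\ |a_m|\leq1 .$$
It was shown in \cite{GR} for $p=3$, and in \cite{MS} for all $p>2$ which are
not even integers, that $B_p(N)$ grows at least like a small power of $N$.
Green and Ruzsa, modifying an argument of Mockenhaupt, also proved that
$B_3(N)\leq CN^{1/18}$. The upper bound below is obtained by their method, and
the lower bound is the new part.

\begin{corollary}\label{cor:HL}
If $p\geq3$ is an odd integer, then $B_p(N)\asymp N^{1/(2p^2)}$, with constants
depending only on $p$.
\end{corollary}

\begin{proof}
Let $g\prec G=\sum_{m\in\Lambda}e_m$. Since $|G|\geq\|G\|_\infty/2$ on an
interval of length $c/N$, we have $\|G\|_\infty\leq CN^{1/p}\|G\|_p$. As
$p\pm1$ are even, the Cauchy--Schwarz inequality gives
$$\int|g|^p\leq\Big(\int|G|^{p-1}\int|G|^{p+1}\Big)^{1/2}
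\leq\|G\|_\infty^{1/2}\|G\|_p^{p-1/2}\leq CN^{1/(2p)}\|G\|_p^p .$$

For the lower bound, let $N$ be large and choose a prime $\ell$ between
$N^{1/p}/2$ and $N^{1/p}$. Proposition \ref{prop:legendre}, with $p=2k+1$,
gives $\|g\|_p\geq c\,\ell^{1/(2p)}\|G\|_p$ on $\ZZ_\ell^p$. Extend $g$ and $G$
from the grid $(\ell^{-1}\ZZ/\ZZ)^p$ to polynomials on $\TT^p$ with spectrum in
$\{0,\dots,\ell-1\}^p$. We use the Marcinkiewicz--Zygmund sampling theorem
\cite[Chapter X, \S7]{Z}: for $W$ with spectrum in $\{0,\dots,\ell-1\}$,
$$\frac1\ell\sum_{j=0}^{\ell-1}|W(y+j/\ell)|^p\asymp\int_\TT|W|^p ,$$
uniformly in $y$ and $\ell$. Applied in each variable, it shows that the
extension changes norms by bounded factors. If $W$ is either extension, then
also
$$\int_\TT|W(x,\ell x,\dots,\ell^{p-1}x)|^p\,dx\asymp\int_{\TT^p}|W|^p .$$
Indeed, replacing $x$ by $x+j/\ell$ changes only the first argument. After
averaging over $j$, the sampling theorem turns this argument into an
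independent variable. We then take $\ell x$ as a new variable and repeat. The
resulting polynomials in $x$ have distinct frequencies in
$\{0,\dots,\ell^p-1\}$, and we multiply them by $\ell e_1$.
\end{proof}

\section{Concentration of integrals with gaps}\label{sec:concentration}

Gaps will be produced by auxiliary variables, as in \cite{BR2}, where this idea
is credited to Tao. We call a trigonometric polynomial
$$F(x,\omega)=\sum_ja_j\,e(m_jx+n_j\cdot\omega),\qquad
(x,\omega)\in\TT\times\TT^D,$$
\emph{separated} if $a_j\geq0$ and the vectors $n_j\in\ZZ^D$ are distinct. The
next lemma is standard.

\begin{lemma}\label{lem:one}
If $F$ is separated, there are $f_M\in\TP$ whose smallest gap tends to infinity
with $M$, and such that
$$\lim_{M\to\infty}\int_E\Psi(|f_M|)=\int_{E\times\TT^D}\Psi(|F|)$$
for every measurable $E\subset\TT$ and every continuous function $\Psi$.
\end{lemma}

\begin{proof}
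Let $f_M$ be $F(x,Mx,\dots,M^Dx)$, multiplied by an exponential which makes its
frequencies non-negative. The difference of two frequencies is a non-constant
polynomial in $M$, which gives the gaps. By the Riemann--Lebesgue lemma,
$\int_E\Phi(x,Mx,\dots,M^Dx)\,dx\to\int_{E\times\TT^D}\Phi$ when $\Phi$ is a
character. By uniform approximation this extends to $\Phi=\Psi(|F|)$.
\end{proof}

\begin{theorem}\label{th:conc}
Let $(p,q)$ be a failing pair and let $U$ be a non-empty symmetric open set.
There is $c>0$ such that, for all $h$ and $N$, some $f\in\TP$ with gaps at
least $N$ satisfies
$$\|f\|_{L^p(\cc U)}\leq1,\qquad\big\|(|f|-h)_+\big\|_{L^q(U)}\geq c .$$
In particular, for all $q'>q$ and $\varepsilon>0$, there are $f\in\TP\setminus\{0\}$ with
arbitrarily large gaps such that
\begin{equation}\label{eq:conc}
\int_{\cc U}|f|^p\leq\varepsilon\Big(\int_\TT|f|^{q'}\Big)^{p/q'} .
\end{equation}
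\end{theorem}

We start from Shapiro's sum of three triangular functions, in the form used in
\cite{BR1}. To obtain gaps, we read it as the characteristic function of a
random frequency.

\begin{proof}
Choose $x_0$ and $\delta>0$ so that $I:=(x_0-\delta,x_0+\delta)\subset U$, and
so that $I$, $-I$ and $(-\delta,\delta)$ are disjoint in $\TT$. Let $h$ be
large, and take $g\prec G$ on $\ZZ_Q^d\times\TT^n$ from Definition
\ref{def:failing}, at the level $2^{d+3}h$. Write $G=\sum a_\gamma\gamma$ and
$g=\sum\beta_\gamma a_\gamma\gamma$, where $a_\gamma>0$, $|\beta_\gamma|\leq1$
and $\gamma(y,v)=e(\xi_\gamma\cdot y/Q+\nu_\gamma\cdot v)$.

The periodic functions given near $0$ by
$$\Delta(x):=(1-|x|/\delta)_+,\qquad K(u):=\prod_{i=1}^d(1-2Q|u_i|)_+$$
have non-negative Fourier coefficients. Put
\begin{align*}
\varphi_\gamma(x)&:=\Delta(x)+\tfrac12\beta_\gamma\Delta(x-x_0)
+\tfrac12\overline{\beta_\gamma}\Delta(x+x_0),\\
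\psi_\gamma(u)&:=\sum_{y\in\ZZ_Q^d}e(\xi_\gamma\cdot y/Q)\,K(u-y/Q).
\end{align*}
Both functions equal $1$ at the origin, and their Fourier coefficients are
$$\widehat\Delta(m)\big(1+\operatorname{Re}(\beta_\gamma e(-mx_0))\big)\geq0,
\qquad Q^d\widehat K(\mu)\,\one[\mu\equiv\xi_\gamma\bmod Q]\geq0 .$$
So they are the characteristic functions of a random integer $m_\gamma$ and of
a random vector $\mu_\gamma\in\ZZ^d$ with $\mu_\gamma\equiv\xi_\gamma\bmod Q$.
Take all of these independent, and define on $\TT\times\TT^D$, $D:=d+n$,
$$F(x,u,v):=\sum_\gamma a_\gamma\,e(m_\gamma x+\mu_\gamma\cdot u+\nu_\gamma\cdot v).$$
The pair $(\mu_\gamma,\nu_\gamma)$ determines $\gamma$, so $F$ is separated.
With $\tilde g:=\sum\overline{\beta_\gamma}a_\gamma\gamma$, its expectation is
$$F_0=\sum_yK(u-y/Q)\Big(\Delta(x)G(y,v)+\tfrac12\Delta(x-x_0)g(y,v)
+\tfrac12\Delta(x+x_0)\tilde g(y,v)\Big).$$

The translates of $K$ live on non-overlapping cubes of volume $Q^{-d}$. For
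$x\notin U$ only the term in $G$ is present, and hence
$$\|F_0\|_{L^p(\cc U\times\TT^D)}\leq\|G\|_p .$$
If $|x-x_0|\leq\delta/2$ and all coordinates of $u-y/Q$ are at most $1/(4Q)$ in
modulus, then $|F_0|\geq2^{-d-2}|g(y,v)|$. Hence
$$\big\|(|F_0|-2h)_+\big\|_{L^q(U\times\TT^D)}
\geq(2^{-d}\delta)^{1/q}\,2^{-d-2}\,T_q(g,2^{d+3}h).$$

At each point, $F-F_0$ is a sum of independent centered variables bounded by
$2a_\gamma$. By symmetrization and Khintchine's inequality,
$$\EE|F-F_0|^p\leq C_p^p\Big(\sum a_\gamma^2\Big)^{p/2}
=C_p^p\|G\|_2^p\leq C_p^p\|G\|_p^p .$$
We integrate, and fix an outcome for which $\|F-F_0\|_p\leq C_p\|G\|_p$. Using
\eqref{eq:stable} on $U\times\TT^D$, we obtain for all large $h$
$$\|F\|_{L^p(\cc U\times\TT^D)}\leq C',\qquad
\big\|(|F|-h)_+\big\|_{L^q(U\times\TT^D)}\geq c' ,$$
with $C',c'>0$ independent of $h$. Lemma \ref{lem:one}, followed by division by
$2C'$, gives the first assertion for large $h$, and so for all $h$. Finally
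$\int|f|^{q'}\geq h^{q'-q}c^q$, which gives \eqref{eq:conc} when $h$ is large.
\end{proof}

\begin{remark}
In cases (a) and (c) of Theorem \ref{th:pairs} all the $a_\gamma$ are equal. So
\eqref{eq:conc} then holds with an idempotent $f$, that is, with coefficients
$0$ and $1$.
\end{remark}

For $p<2$ the random error above is too large, and we use another construction.
It has the advantage of applying to measurable sets.

\begin{theorem}\label{th:conc-small}
Let $0<p<2$, and let $E$ be a symmetric measurable set with $|E|>0$. For all
$\varepsilon>0$ and $N$ there is $f\in\TP$, with gaps at least $N$, such that
$$\int_{\cc E}|f|^p\leq\varepsilon,\qquad\int_E|f|^2\leq2|E|,\qquad
\big|\{x\in E:|f(x)|>1/2\}\big|\geq|E|/10 .$$
\end{theorem}

The factors of the Riesz product below are weighted versions of the polynomial
$1+e(y)+e(x+2y)$ of \cite{BR2}. We add many independent copies of the product,
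and use the phase transition of Derrida's random energy model \cite{De}.

\begin{proof}
Fix $0<\eta<\min(\varepsilon,|E|/10)$. We first find
$$\varphi(x)=\sum_{m=0}^{M}\varphi_m\cos2\pi mx,\qquad
\varphi_m\geq0,\quad\sum\varphi_m=1,$$
which is negative on $E$ and positive on $\cc E$, apart from a set of measure
less than $\eta$. Take a Fej\'er mean $\sigma$ of $1-2\cdot\one_E$ which is
within $1/2$ of this function, apart from a set of measure less than $\eta/2$.
It is real and even, and $|\widehat\sigma|\leq1$. A Fej\'er kernel of large
order has coefficients at least $1/2$ on the spectrum of $\sigma$, and is less
than $1/4$ apart from a set of measure less than $\eta/2$. We add twice this
kernel to $\sigma$ and normalize.

Let $L$ be a large integer. Let $\Pi(x,\cdot)$ be the product of
$\lfloor L^3\varphi_m\rfloor$ factors
$$1+L^{-1}\big(z+e(mx)\bar z\big)$$
for each $m\leq M$, where every factor has its own variable $z$ on the unit
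circle. In this proof $\EE$ denotes integration in all the variables but $x$.
For fixed $\theta>0$ and small $w$,
$$|1+w|^{2\theta}=1+2\theta\operatorname{Re}w+\theta^2|w|^2
+\theta(\theta-1)\operatorname{Re}w^2+O(|w|^3),$$
from which
$$\log\EE|\Pi|^{2\theta}=2L\big(\theta^2+\theta(\theta-1)\varphi(x)\big)+O(1).$$
The number $\EE|\Pi|^2$ does not depend on $x$. Put $W:=|\Pi|^2/\EE|\Pi|^2$ and
$R:=\lceil e^{2L}\rceil$. Then
\begin{equation}\label{eq:rem}
\log\big(R^{1-\theta}\,\EE W^\theta\big)
=2L(\theta-1)\big(\theta(1+\varphi(x))-1\big)+O(1).
\end{equation}
Take $R$ copies $\Pi_j$ of $\Pi$, with corresponding $W_j$, in disjoint sets of
variables. With further variables $\zeta_j$ on the unit circle, define
$$F:=\big(R\,\EE|\Pi|^2\big)^{-1/2}\sum_{j=1}^R\zeta_j\Pi_j,\qquad
V:=\frac1R\sum_{j=1}^RW_j .$$
The polynomial $F$ is separated. The mean of $|F|^2$ in the $\zeta_j$ is $V$,
and $\EE V=1$.

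Suppose that $\varphi(x)>0$, and choose $\theta<1$ with
$\theta(1+\varphi(x))>1$. By \eqref{eq:rem},
$\EE V^\theta\leq R^{1-\theta}\EE W^\theta\to0$ as $L\to\infty$. So $V\to0$ in
probability. Since $\EE V=1$ and $p<2$, it follows that
$\EE|F|^p\leq\EE V^{p/2}\to0$.

Suppose that $\varphi(x)<0$, and choose $1<\theta\leq2$ with
$\theta(1+\varphi(x))<1$. We have
$V^{\theta-1}\leq(W_j/R)^{\theta-1}+(V-W_j/R)^{\theta-1}$, where the last term
is independent of $W_j$ and has mean at most $1$. Hence
$$\EE V^\theta=\frac1R\sum_j\EE\big(W_jV^{\theta-1}\big)
\leq R^{1-\theta}\,\EE W^\theta+1\longrightarrow1 .$$
Thus $\EE\big(V^\theta-1-\theta(V-1)\big)\to0$, and $V\to1$ in probability by
strict convexity. By the Paley--Zygmund inequality in the $\zeta_j$, the
probability that $|F|>1/2$ is at least $1/8-o(1)$.

We now integrate in $x$, using $\EE|F|^p\leq1$ for dominated convergence. For
large $L$ we get $\int_{\cc E}\EE|F|^p<\varepsilon$ and $\int_E\EE|F|^2=|E|$,
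and the set where $x\in E$ and $|F|>1/2$ has measure greater than $|E|/10$. We
conclude by Lemma \ref{lem:one}, applied for the last condition to a continuous
$\Psi$ which approximates $\one_{(1/2,\infty)}$ from below.
\end{proof}

\section{Sharp negative results in Wiener's problem}\label{sec:results}

We denote by $H^s$ the Hardy space of the disc, and by $f^*$ the boundary
function of $f\in H^s$. The map $f\mapsto f^*$ is an isometry onto a closed
subspace of $L^s(\TT)$, and we identify $f$ with $f^*$ when $s\geq1$. We say
that $f$ has gaps tending to infinity if the differences between consecutive
frequencies of $f$ tend to infinity. Both proofs below add up polynomials
concentrated on disjoint sets, as in \cite{BR1}.

\begin{theorem}\label{th:main}
Let $k\geq1$, let $U\subset\TT$ be a non-empty symmetric open set, and let
$\Theta:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. In each of
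the cases below there is $f\in H^{2k}$, with non-negative Fourier coefficients
and gaps tending to infinity, such that
$$f\in L^p(\cc U)\qquad\text{and}\qquad\int_U|f|^q\,\Theta(|f|)=\infty .$$
\begin{itemize}
\item[(i)] $p=2k+1$ and $q=2k$.
\item[(ii)] $k\leq2$ and $q=2k$, with the same $f$ for all $p<2k+2$.
\item[(iii)] $2k+1<p<2k+2$ and $q=2kp/(4k+2-p)$.
\item[(iv)] $q=q_k$, with the same $f$ for all $p<2k+2$.
\end{itemize}
\end{theorem}

For $\Theta(t)=\log(2+t)$, the function $f$ belongs to no $L^{q'}(\TT)$ with
$q'>q$. Taking $U$ away from $0$ and using Theorem \ref{th:wiener}, we obtain
\eqref{eq:sharp} and \eqref{eq:rest}. The same theorem shows that (i) and (ii)
are best possible.

\begin{proof}
Put $p_n:=p$ in cases (i) and (iii). In the other two cases let $p_n$ increase
to $2k+2$, with $p_1>q$. By Theorem \ref{th:pairs}, every $(p_n,q)$ is a
failing pair. Choose disjoint non-empty symmetric open sets $U_n\subset U$, all
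disjoint from a fixed interval $(-a,a)$. Let $c_n$ be the constant of Theorem
\ref{th:conc} for $(p_n,q)$ and $U_n$. Choose $h_n$ so large that
$$h_n^{1-p_1/q}\leq2^{-n-1}c_n,\qquad(2^{-n-1}c_n)^q\,\Theta(h_n)\geq1 .$$
There are $f_n\in\TP$, with gaps at least $n$, such that
$$\|f_n\|_{L^{p_n}(\cc U_n)}\leq1,\qquad
\big\|(|f_n|-2^{n+1}h_n)_+\big\|_{L^q(U_n)}\geq c_n .$$
We define
$$f:=\sum_{n\geq1}2^{-n}e_{M_n}f_n ,$$
where the integers $M_n\geq0$ are chosen so that the spectrum of each term lies
at least $n$ to the right of the preceding one. Theorem \ref{th:wiener} gives
$\|f_n\|_{2k}^{2k}\leq1/a$. So the series converges in $H^{2k}$, and $f$ has
non-negative coefficients and gaps tending to infinity. The series also
converges in $L^p(\cc U)$, because $p_n\geq p$ for large $n$.

The $U_j$ are disjoint, so the terms of index $j\neq n$ have a sum of norm at
most $1$ in $L^{p_1}(U_n)$. By \eqref{eq:stable},
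$$\big\|(|f|-h_n)_+\big\|_{L^q(U_n)}\geq2^{-n}c_n-h_n^{1-p_1/q}\geq2^{-n-1}c_n .$$
Therefore $\int_{U_n}|f|^q\,\Theta(|f|)\geq1$ for every $n$.
\end{proof}

Below the exponent $2$, the global integrability can be prescribed at will. The
next theorem contains both counter-examples of \cite{BR1} for $p<2$. One of
them has gaps and measurable sets but stops at the exponent $p$. The other goes
below $p$, but for open sets and without gaps.

\begin{theorem}\label{th:small}
Let $0<s<2$, and let $E\subset\TT$ be a symmetric measurable set with $|E|>0$.
There is $f\in H^s$, with non-negative coefficients and gaps tending to
infinity, such that $f^*\in L^p(\cc E)$ for every $p<2$, while
$f^*\notin L^q(E)$ for every $q>s$.
\end{theorem}

\begin{proof}
Choose disjoint symmetric sets $E_n\subset E$ with $0<|E_n|\leq2^{-n}$, and put
$\lambda_n:=(n^4|E_n|)^{-1/s}$. Let $p_n$ increase to $2$, with
$p_1\geq\max(1,s)$. Theorem \ref{th:conc-small}, applied to $p_n$ and $E_n$,
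gives $f_n\in\TP$ with gaps at least $n$ and
$\|\lambda_nf_n\|_{L^{p_n}(\cc E_n)}\leq2^{-n}$. By H\"older's inequality
$\int_{E_n}|f_n|^s\leq2|E_n|$, so that
$$\|\lambda_nf_n\|_s^s\leq2n^{-4}+2^{-ns}.$$
With $M_n$ chosen as before, the series $f:=\sum\lambda_ne_{M_n}f_n$ converges
in $H^s$, and its sum has the required coefficients and gaps. For $1\leq p<2$
we have
$$A_p:=\sum_n\|\lambda_nf_n\|_{L^p(\cc E_n)}<\infty ,$$
and hence $f^*\in L^p(\cc E)$.

Let $s<q<2$. The norm of $f^*-\lambda_ne_{M_n}f_n$ in $L^q(E_n)$ is at most
$A_{\max(1,q)}$, which does not depend on $n$. On the other hand
$$\int_{E_n}|\lambda_nf_n|^q\geq\frac{\lambda_n^q|E_n|}{10\cdot2^q}
=\frac{\lambda_n^{q-s}}{10\cdot2^qn^4}\longrightarrow\infty ,$$
because $\lambda_n\geq(2^nn^{-4})^{1/s}$. So $f^*\notin L^q(E)$.
\end{proof}

\begin{remark}
Two questions are left open. The first is whether $\kappa(p)=2k$ also for
$k\geq3$ and $2k+1<p<2k+2$. It would suffice to show that $(p,2k)$ is a failing
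pair. Our proof for $k\leq2$ uses that $Z_k$ takes only one non-zero value,
which is false for $k\geq3$. The second is whether the open set in Theorem
\ref{th:main} can be replaced by a measurable set of positive measure.
\end{remark}

\end{document}
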